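\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\SF}{\mathrm{SF}^{\zz}}
\newcommand{\SQ}{\mathrm{SF}^{\qq}}
\newcommand{\tp}{\mathrm{tp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Square-free predicates on $\zz$ and $\qq$]{A short proof of the Bhardwaj--Tran theorems on square-free integers and rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhardwaj and Tran classified the additive groups $\zz$ and $\qq$, with and without their orderings, expanded by a predicate for the square-free numbers. We give a short, self-contained proof of their four theorems. A union bound shows that square-freeness at large primes can be prescribed independently of the small primes and the ordering. An explicit quantifier elimination follows, and one lemma on indiscernible sequences then gives supersimplicity, simplicity and $\mathrm{NTP}_2$ for the three tame structures.
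\end{abstract}

\maketitle

\section{Introduction}

\noindent In \cite{BT}, Bhardwaj and Tran studied the sets
$$\SQ=\{a\in\qq : v_p(a)<2\text{ for every prime }p\}\quad\text{and}\quad \SF=\SQ\cap\zz$$
as predicates on the groups $\qq$ and $\zz$, taken in the language $\{+,-,0,1\}$. They were following Kaplan and Shelah \cite{KS}, who had treated the primes assuming Dickson's conjecture. We give a simpler proof of the four main theorems of \cite{BT}. The first two concern the integers.

\begin{thm}\label{Z}
$\mathrm{Th}(\zz;\SF)$ is decidable and model complete. It is supersimple of $\mathrm{SU}$-rank $1$, and it is $k$-independent for every $k\geq1$.
\end{thm}

\begin{thm}\label{OZ}
Multiplication is definable in $(\zz;<,\SF)$, so this structure interprets arithmetic.
\end{thm}

\noindent Martin-Pizarro and Palac\'in \cite{MPP} have given a streamlined proof of the supersimplicity in Theorem~\ref{Z}. It uses back-and-forth, takes its number theory from \cite{BT}, and does not treat $\qq$. Chernikov and Jiang \cite{CJ} build on the quantifier elimination of \cite{BT} to prove the fractional Helly property for $(\zz;\SF)$. In the direction of Theorem~\ref{OZ}, Karimov, Nieuwveld and Ouaknine \cite{KNO} obtain undecidability from the square-free numbers by simulating counter machines. The other two theorems concern the rationals.

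\begin{thm}\label{Q}
$\mathrm{Th}(\qq;\SQ)$ is decidable and model complete. It is simple and not supersimple, and it is $k$-independent for every $k\geq1$.
\end{thm}

\begin{thm}\label{OQ}
$\mathrm{Th}(\qq;<,\SQ)$ is decidable and model complete. It is $\mathrm{NTP}_2$ and not strong, and it is $k$-independent for every $k\geq1$.
\end{thm}

\noindent Our proof rests on the sets
$$S_N=\{a\in\qq : v_p(a)<2\text{ for every prime }p>N\}.$$
Given a formula, take $N$ large. Then $S_N$ is invariant under multiplication by the coefficients of the formula. Moreover, the translates of $S_N$ that arise are independent of each other, of the primes up to $N$, and of the ordering. So we may replace membership in these translates by fixed truth values, and only $p$-adic balls, points and half-lines remain. The sets $S_N$ are never added to the language.

This substitution works in the standard structures and treats the three tame cases together. We need no axiomatization and no embedding test or back-and-forth. The density estimate of \cite{BT} becomes a union bound. Their three separate arguments about dividing become short applications of Lemma~\ref{key}, which use neither tree indiscernibles nor the stability or $\mathrm{NIP}$ of a reduct.

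\medskip\noindent Several ingredients are borrowed. The local-to-global strategy is that of \cite{KS,BT}, and is akin to the treatment of generic predicates in \cite{CP}. Counting square-free translates is classical \cite{Mirsky}. From \cite{BT} we take the valuation predicates and the idea of defining them by sums of square-free numbers, the use of one large prime for each negative condition and of large denominators for short intervals, and the pattern that refutes strength. The proof of Theorem~\ref{OZ} follows \cite{BJW,BT}, and that of $k$-independence follows \cite{KS,BT}. The verification of (a) in Lemma~\ref{key} is also used in \cite{BT,MPP}. Elimination by test points is standard; see \cite{W}. No result of these papers is assumed. We quote only general facts of model theory, which are stated in Section~4.

\medskip\noindent Section 2 contains the number theory and the substitution. Section 3 deals with definability and decidability, and Section 4 with dividing and independence.

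\subsection*{Notation and conventions}
The letters $p,p'$ denote primes, and $v_p(0)=\infty$. We write $S$ for $S_1=\SQ$. The letter $x$ is a single variable and $y$ is a tuple of variables. Except in the proof of Theorem~\ref{OZ}, we work in one of $(\zz;\SF)$, $(\qq;\SQ)$ and $(\qq;<,\SQ)$, and $R$ denotes its universe. Formulas involving $<$ are to be omitted in the two unordered cases. The rank in Theorem~\ref{Z} is called U-rank in \cite{BT}.

\section{Genericity of the examples}

\noindent All the number theory that we need is in the following statement.

\begin{thm}\label{sieve}
Let $N\geq1$ and $l\geq0$, let $a_p\in R$ be given for each $p\leq N$, and let $C,C'$ be disjoint finite subsets of $\qq$. Assume that
\begin{itemize}
\item[$(*)$] for each $p$ with $N<p\leq|C|$, some integer $r$ has $v_p(r-c)<2$ for all $c\in C$.
\end{itemize}
Then infinitely many $a\in R$ satisfy
\begin{equation}\label{goal}
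v_p(a-a_p)\geq l\ \ (p\leq N),\qquad a-c\in S_N\ \ (c\in C),\qquad a-c'\notin S_N\ \ (c'\in C').
\end{equation}
If $R=\qq$, every nonempty open interval contains infinitely many such $a$.
\end{thm}

\begin{proof}
We may assume $l\geq2$. For $p>|C|$ an integer $r$ as in $(*)$ exists automatically, since each $c$ excludes at most one class modulo $p^2$. So for every $p>N$ we can choose an integer $a_p$ with $v_p(a_p-c)<2$ for all $c\in C$. Give each $c'\in C'$ its own prime $p>N$, so large that $v_p(c')\geq0$ and $v_p(c'-c)=0$ for all $c\in C$. For this prime, change $a_p$ to an integer with $v_p(a_p-c')\geq2$. We still have $v_p(a_p-c)<2$ for all $c\in C$.

Fix an integer $M\geq\max(N,2|C|)$ exceeding these primes. The Chinese remainder theorem, applied after clearing denominators if $R=\qq$, gives $e\in R$ with $v_p(e-a_p)\geq l$ for all $p\leq M$. Put $D=(M!)^l$. For $h\geq1$ prime to $M!$, consider the numbers
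$$a(j)=e+Dj/h\qquad(j\in\zz).$$
They too have $v_p(a(j)-a_p)\geq l$ for all $p\leq M$. Hence $a(j)$ satisfies \eqref{goal} unless $j$ is \emph{bad}, meaning that $v_p(a(j)-c)\geq2$ for some $c\in C$ and $p>M$.

If $R=\zz$, take $h=1$, let $j$ run over $1,\dots,X$, and let $X\to\infty$. If $R=\qq$, fix a nonempty bounded open interval, let $j$ run over the $X$ consecutive integers for which $a(j)$ lies in it, and let $h\to\infty$. Then $X$ is asymptotic to a positive multiple of $h$. In both cases, if $d$ is a common denominator of $e$ and the elements of $C$, then $dh(a(j)-c)$ is an integer of size $O(X)$. So, apart from the at most $|C|$ values of $j$ with $a(j)\in C$, only primes $p=O(\sqrt X)$ can make $j$ bad. Two values of $j$ that are bad for the same $c$ and $p$ are congruent modulo $p^2$, because $p\nmid D$. The number of bad $j$ is therefore at most
$$|C|+|C|\sum_{M<p\leq O(\sqrt X)}\Big(\frac X{p^2}+1\Big)\ \leq\ \frac{|C|}{M}X+O(\sqrt X)\ \leq\ \frac X2+O(\sqrt X).$$
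So the number of $j$ that are not bad tends to infinity.
\end{proof}

\noindent Taking $R=\zz$, $N=1$ and the sets $-C,-C'$ gives a classical fact.

\begin{cor}\label{patterns}
Let $C,C'\subseteq\zz$ be finite and disjoint, and suppose that $C$ misses a class modulo $p^2$ for every $p$. Then there is $a\in\zz$ such that $a+c$ is square-free for all $c\in C$ and for no $c\in C'$.
\end{cor}

\noindent A {\bf term} is an affine form with rational coefficients. Its variables range over $R$ and its values lie in $\qq$. An {\bf atom} is a condition
$$t=0,\qquad t<0,\qquad v_p(t)\geq k,\qquad\text{or}\qquad t\in S,$$
where $t$ is a term and $k\in\zz$. A {\bf basic formula} is a Boolean combination of atoms. Every quantifier-free formula of the original language is equivalent to a basic one. In the other direction we have:

\begin{lem}\label{atoms}
Every atom, and the negation of every atom, is equivalent to an existential formula of the original language.
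\end{lem}

\begin{proof}
Write $t=u/d$, where $u$ has integer coefficients and $d\geq1$. The atoms $t=0$ and $t<0$ say $u=0$ and $u<0$.

Let $R=\zz$. Then $v_p(t)\geq k$ is a congruence condition on $u$. If $u\equiv r\pmod d$, the reduced numerator of $t$ is $u/\gcd(r,d)$, and $t\in S$ says that this integer is square-free. Splitting into residue classes of $u$, we can write these conditions and their negations existentially.

Let $R=\qq$. Terms have quantifier-free graphs, so it remains to treat $v_p(z)\geq0$ for a variable $z$. Given $z\in\qq$, choose for each $p'\leq p$ some $a_{p'}\in\{1,2\}$ with $v_{p'}(a_{p'}-z)<2$. Theorem~\ref{sieve} with $N=p$, $l=2$, $C=\{0,z\}$ and $C'=\emptyset$ gives $a$ with $a\in S$, $a-z\in S$ and $v_p(a)\geq0$. For $w\in S$ we have $v_p(w)\geq0$ exactly when $p^2w\notin S$. Hence
\begin{align*}
v_p(z)\geq0&\iff\exists x\,\big(x\in S\wedge p^2x\notin S\wedge x-z\in S\wedge p^2(x-z)\notin S\big),\\
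v_p(z)<0&\iff\exists x\,\big(x\in S\wedge p^2x\notin S\wedge x-z\in S\wedge p^2(x-z)\in S\big).\qedhere
\end{align*}
\end{proof}

\noindent We come to the substitution. Fix a basic formula $\varphi(x,y)$. Write each of its terms that involves $x$ as $q(x-t_i(y))$, with $q\in\qq^\times$ and $1\leq i\leq n$. Choose $N\geq\max(n,1)$ bounding every prime that occurs in a valuation atom of $\varphi$ or divides the numerator or denominator of one of the $q$. For $I\subseteq\{1,\dots,n\}$, obtain $\varphi_I$ from $\varphi$ by replacing each atom $q(x-t_i)\in S$ with
$$\bigwedge_{p\leq N}v_p\big(q(x-t_i)\big)<2\quad\text{if }i\in I,\qquad\qquad 1=0\quad\text{if }i\notin I.$$
Since $v_p(q)=0$ for $p>N$, we have for all $a$ and $b$ from $R$ that
\begin{equation}\label{freeze}
\varphi(a,b)\iff\varphi_I(a,b),\qquad\text{provided that } I=\{i : a-t_i(b)\in S_N\}.
\end{equation}
Set
$$\psi_I(x,y)\ =\ \varphi_I(x,y)\wedge\bigwedge_i x\neq t_i(y)\wedge\bigwedge_{i\in I,\ i'\notin I}t_i(y)\neq t_{i'}(y).$$
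For a large enough $l$, each $\psi_I$ is equivalent to a Boolean combination of atoms without $x$ and of the {\bf local atoms}
$$x=t_i(y),\qquad x<t_i(y),\qquad v_p(x-t_i(y))\geq k\quad(p\leq N,\ |k|\leq l).$$
Let $\Delta$ be this finite set of local atoms. We keep this notation whenever a basic formula $\varphi$ is given.

\begin{prop}\label{transfer}
The following hold in $R$, and so in every elementarily equivalent structure.
\begin{enumerate}
\item[(i)] $\varphi(x,y)$ implies $\bigvee_i x=t_i(y)\vee\bigvee_I\psi_I(x,y)$.
\item[(ii)] Let $I\subseteq\{1,\dots,n\}$, and let $b_0,\dots,b_m$ be tuples such that
\begin{enumerate}
\item[(a)] $t_i(b_j)\neq t_{i'}(b_{j'})$ for all $i\in I$, $i'\notin I$ and $j,j'\leq m$;
\item[(b)] for each $p$ with $N<p\leq n(m+1)$, there is $r\in\{0,\dots,n\}$ such that $v_p(r-t_i(b_j))<2$ for all $i$ and $j$.
\end{enumerate}
If $\bigwedge_j\psi_I(x,b_j)$ has a solution, then so does $\bigwedge_j\varphi(x,b_j)$.
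\end{enumerate}
\end{prop}

\begin{proof}
For fixed $I$ and $m$ both assertions are first-order by Lemma~\ref{atoms}, so we work in $R$. For (i), take $I$ as in \eqref{freeze}.

For (ii), let $a$ be a solution, and put
$$C=\{t_i(b_j):i\in I,\ j\leq m\},\qquad C'=\{t_i(b_j):i\notin I,\ j\leq m\}.$$
These sets are disjoint by (a), they satisfy $(*)$ by (b), and they do not contain $a$. Theorem~\ref{sieve}, with every $a_p$ equal to $a$, gives $a'\notin C\cup C'$ satisfying \eqref{goal}. In the ordered case, take $a'$ in an interval around $a$ that misses $C\cup C'$. Every local atom has the same truth value at $(a',b_j)$ as at $(a,b_j)$, so $\varphi_I(a',b_j)$ holds for all $j$. Also $\{i:a'-t_i(b_j)\in S_N\}=I$ for all $j$. Now \eqref{freeze} gives $\varphi(a',b_j)$.
\end{proof}

\section{Logical tameness}

\begin{thm}\label{QE}
In each of the three structures, every formula can be effectively converted into an equivalent basic formula.
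\end{thm}

\begin{proof}
It suffices to treat $\exists x\,\varphi(x,y)$ with $\varphi$ basic. Apply Proposition~\ref{transfer} with $m=0$. Then (a) is part of $\psi_I$, and (b) is vacuous as $n\leq N$. Thus
$$\exists x\,\varphi(x,y)\iff\bigvee_i\big(t_i(y)\in R\wedge\varphi(t_i(y),y)\big)\vee\bigvee_I\exists x\,\psi_I(x,y).$$
The first disjunction is basic. Indeed, $t_i\in\qq$ always holds, and $t_i\in\zz$ says that $v_p(t_i)\geq0$ for the finitely many $p$ dividing a denominator of a coefficient of $t_i$.

Split $\psi_I$ according to the truth values of the local atoms and of its atoms without $x$, and move the latter outside the quantifier. This leaves formulas
$$\exists x\,\Big(\theta_\infty\wedge\bigwedge_{p\leq N}\theta_p\Big).$$
Here $\theta_\infty$ says that $x\neq t_i$ for all $i$ and, in the ordered case, on which side of each $t_i$ the element $x$ lies. The formula $\theta_p$ is a conjunction of local atoms $v_p(x-t_i)\geq k$ and their negations, so it is unaffected by adding to $x$ an element of valuation at least $l$. By Theorem~\ref{sieve} with $C=C'=\emptyset$, the conjunction is solvable exactly when $\theta_\infty$ and each $\theta_p$ are solvable separately. Each of these conditions is basic:
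\begin{itemize}
\item $\theta_\infty$ is always solvable in the unordered cases. In the ordered case it is solvable exactly when each of its lower bounds is less than each of its upper bounds.
\item If $R=\zz$, then $\theta_p$ is solvable exactly when one of $0,\dots,p^l-1$ solves it.
\item If $R=\qq$ and all conjuncts of $\theta_p$ are negated atoms, then any $x$ of sufficiently negative valuation solves it. If some conjunct is an atom, every solution has $v_p(x-t_i)\geq-l$ for some $i$. Then $\theta_p$ is solvable exactly when one of the terms $t_i+rp^{-l}$ with $0\leq r<p^{2l}$ solves it.
\end{itemize}
All the steps are effective.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Z}, \ref{Q} and \ref{OQ}, part 1]
Theorem~\ref{QE} converts a sentence into a Boolean combination of atoms about explicit rational numbers, and these can be evaluated. So the theories are decidable. By Theorem~\ref{QE} and Lemma~\ref{atoms}, every formula is equivalent to an existential one. So they are model complete.
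\end{proof}

\begin{proof}[Proof of Theorem \ref{OZ}]
For integers $s,w\geq1$, we claim that $w=s^2$ exactly when some integer $a$ has these first-order properties:
\begin{enumerate}
\item $a$, $a+1$ and $a+w$ are square-free;
\item each gap between consecutive square-free integers in $[a,a+w]$, after the first, exceeds the previous gap by $2$;
\item the last of these gaps is $2s-1$.
\end{enumerate}
The first two properties say that the square-free integers in $[a,a+w]$ are $a,a+1,a+4,\dots,a+n^2$, where $w=n^2$. The third then says that $n=s$. Conversely, no square is congruent to $p$ modulo $p^2$. So Corollary~\ref{patterns}, with $C=\{0,1,4,\dots,s^2\}$ and $C'=\{0,1,\dots,s^2\}\setminus C$, gives a suitable $a$ when $w=s^2$. Hence squaring is definable on $\zz$, and so is multiplication, by $2uv=(u+v)^2-u^2-v^2$.
\end{proof}

\section{Combinatorial tameness}

\noindent Let $\GG$ be a monster model of one of the three theories, in its original language. Atoms are interpreted through Lemma~\ref{atoms}, and terms take values in $\GG\otimes\qq$. By Theorem~\ref{QE}, every formula may be taken to be basic. We use four general facts about a complete countable theory with infinite models.
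\begin{enumerate}
\item[(F1)] It is simple if, for every element $a$ and set $B$, the type $\tp(a/B)$ does not divide over some countable $A\subseteq B$. This is local character, which passes from elements to tuples by left transitivity of non-dividing; see \cite[\S\S7.1--7.2]{TZ}.
\item[(F2)] It is supersimple of $\mathrm{SU}$-rank $1$ if every formula $\varphi(x,b)$ that divides over some set has finitely many solutions. This is the definition of rank $1$, unwound; compare \cite[\S3]{MPP}.
\item[(F3)] If it has $\mathrm{TP}_2$, there are a formula $\varphi(x,y)$, with $x$ a single variable, and an array $(b_{ij})_{i,j<\omega}$ with mutually indiscernible rows, such that $\{\varphi(x,b_{i0}):i<\omega\}$ is consistent and $\{\varphi(x,b_{ij}):j<\omega\}$ is inconsistent for each $i$; see \cite[Lemma 2.2, Corollary 2.9, Lemma 3.2]{Ch}.
\item[(F4)] If it is supersimple then it is strong, that is, it has no inp-pattern of infinite depth \cite{Adler}.
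\end{enumerate}

\noindent The next lemma says that only a local atom can cause dividing.

\begin{lem}\label{key}
Let $\varphi(x,y)$ be basic, let $(b_j)_{j<\omega}$ be indiscernible, and suppose that $\varphi(a,b_0)$ holds. If for each $\alpha\in\Delta$ the truth value of $\alpha(a,b_j)$ is independent of $j$, then $\{\varphi(x,b_j):j<\omega\}$ is consistent.
\end{lem}

\begin{proof}
If $a=t_i(b_0)$ for some $i$, then $a=t_i(b_j)$ for all $j$, and indiscernibility gives $\varphi(a,b_j)$. Otherwise $\psi_I(a,b_0)$ holds for some $I$, by Proposition~\ref{transfer}(i). Then $\psi_I(a,b_j)$ holds for all $j$: the local atoms keep their truth values by hypothesis, and the atoms without $x$ keep theirs by indiscernibility. It remains to check (a) and (b) of Proposition~\ref{transfer}(ii) for every $m$.

(a) Suppose $t_i(b_j)=t_{i'}(b_{j'})$. If $j<j'$, then $t_{i'}(b_1)=t_i(b_0)=t_{i'}(b_2)$, so $t_{i'}$ is constant along the sequence and $t_i(b_0)=t_{i'}(b_0)$. The same conclusion holds by symmetry if $j>j'$, and directly if $j=j'$. For $i\in I$ and $i'\notin I$ this contradicts $\psi_I(a,b_0)$.

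(b) Let $p>N$. The integers $0,\dots,n$ are distinct modulo $p^2$, so for each $i$ at most one $r$ among them has $v_p(r-t_i(b_0))\geq2$. Hence some $r$ has $v_p(r-t_i(b_0))<2$ for all $i$. This is a parameter-free property of $b_0$, so the same $r$ works for every $b_j$.
\end{proof}

\noindent Two instances of an atom $x=t(y)$ or $v_p(x-t(y))\geq k$ define equal or disjoint sets. Two instances of $x<t(y)$ define nested sets. The remaining arguments about dividing combine these observations with Lemma~\ref{key}.

\begin{proof}[Proof of Theorem \ref{Z}, part 2]
Let $\varphi(x,b_0)$ have infinitely many solutions, and let $(b_j)_{j<\omega}$ be indiscernible. By saturation, choose a solution $a$ different from all the $t_i(b_j)$. The local atoms other than $x=t_i(y)$ are congruence conditions, and the $b_j$ are congruent to each other modulo every positive integer. So Lemma~\ref{key} applies, and $\varphi(x,b_0)$ does not divide over any set. By (F2), the theory is supersimple of $\mathrm{SU}$-rank $1$.

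For $k$-independence (see \cite{CPT}) we use the formula $x+y_0+\dots+y_{k-1}\in S$. By compactness, it suffices to find for each $n\geq1$ integers $b_{ij}$ ($i<k$, $j<n$) such that every subset of $\{0,\dots,n-1\}^k$ has the form
$$\{(j_0,\dots,j_{k-1}) : a+b_{0j_0}+\dots+b_{k-1,j_{k-1}}\in S\}$$
for some $a\in\zz$. Put $s=n^k$ and $b_{ij}=(s!)^2jn^i$. The $s$ sums $b_{0j_0}+\dots+b_{k-1,j_{k-1}}$ are distinct. They miss a class modulo every $p^2$: for $p\leq s$ they are all divisible by $p^2$, and for $p>s$ there are fewer than $p^2$ of them. Corollary~\ref{patterns} gives the required $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Q}, part 2]
Let $a$ and $B$ be given. For each atom $\alpha(x,y)$ of the form $x=t(y)$ or $v_p(x-t(y))\geq k$, choose a tuple $b^\alpha$ from $B$ satisfying $\alpha(a,b^\alpha)$, if there is one. Let $A$ be the countable set of entries of these tuples. Take $\varphi(x,b_0)\in\tp(a/B)$ and an $A$-indiscernible sequence $(b_j)_{j<\omega}$, and consider $\alpha\in\Delta$.

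If $\alpha(a,b_0)$ holds, then $\alpha(\GG,b_0)=\alpha(\GG,b^\alpha)$. So $\alpha(\GG,b_j)=\alpha(\GG,b^\alpha)$ for all $j$, and $\alpha(a,b_j)$ always holds. If $\alpha(a,b_0)$ fails, then $\alpha(a,b_j)$ holds for at most one $j$, since the sets $\alpha(\GG,b_j)$ are all equal or pairwise disjoint. Thus Lemma~\ref{key} applies after we delete finitely many $b_j$ with $j>0$. By indiscernibility, $\varphi$ is then consistent along the whole sequence. So $\tp(a/B)$ does not divide over $A$, and the theory is simple by (F1).

Next consider the formulas $v_p(x-p^{-j})\geq0$, with one row for each prime $p$ and with $j\geq1$. Two formulas in the same row are inconsistent. If we choose one entry $j_p$ in each of finitely many rows, then $\sum_pp^{-j_p}$ satisfies them all. This is an inp-pattern of infinite depth. So the theory is not strong, and by (F4) it is not supersimple. Finally, the integers that witness $k$-independence in $(\zz;\SF)$ also witness it here.
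\end{proof}

\begin{proof}[Proof of Theorem \ref{OQ}, part 2]
The inp-pattern and the witnesses of $k$-independence persist when the ordering is added. Suppose that the theory has $\mathrm{TP}_2$. Take $\varphi$ and $(b_{ij})$ as in (F3), and let $a$ satisfy every $\varphi(x,b_{i0})$. By Lemma~\ref{key}, in each row some $\alpha\in\Delta$ takes both truth values at $a$. As $\Delta$ is finite, two rows share the same $\alpha$. So there are entries $u,u'$ of one row and $w,w'$ of another with
$$\alpha(a,u),\qquad\neg\alpha(a,u'),\qquad\alpha(a,w),\qquad\neg\alpha(a,w').$$
The pairs $(u,w)$, $(u,w')$ and $(u',w)$ have the same type, by mutual indiscernibility. Hence $\alpha(\GG,u)$ and $\alpha(\GG,w)$ intersect, and neither contains the other. This is impossible, since two instances of a local atom are nested or disjoint.
\end{proof}

\section{Further questions}

\noindent Bhardwaj and Tran ask for a description of dividing and forking in these structures. Lemma~\ref{key} traces any instance of dividing in one variable to a single local atom. Is there an equally direct description of forking for tuples in $(\qq;<,\SQ)$?

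The algorithm of Theorem~\ref{QE} is explicit, but we have made no attempt to make it efficient. What is the computational complexity of the three decidable theories?

\end{document}
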